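# How much of a time series causal graph is needed to identify total effects?

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the identifiability of total effects in time series causal graphs with hidden confounding. These graphs are infinite, so identifiability has to be decided on a finite window. For $w$ time series, maximal lag $L$ and $N=wL$, Jahn, Karnik and Schulman showed that a window of length $2^{O(N\log N)}$ suffices, gave a lower bound linear in $w$, and asked for better bounds. We determine the growth of both parts of this window. The number of past time steps needed is $2^{(1+o(1))N}$ as $w\to\infty$. The largest delay between intervention and response that must be examined is only $2^{\Theta(\sqrt{N\log N})}$. We also show that deciding identifiability is PSPACE-complete, even with maximal lag one, and even among graphs that share one fixed summary causal graph.

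## 1 Introduction

In climate science, economics and epidemiology, a system can often be recorded for a long time but cannot be manipulated. The effect of an intervention must then be inferred from the recorded series and from a causal graph. Before any estimation, one has to know whether these two ingredients determine the effect at all. This is the problem of identifiability.

For a finite graph the problem is solved, even with hidden confounding. The ID algorithm decides it in polynomial time, and fails exactly when the graph contains a structure called a hedge [Tian and Pearl, 2002; Shpitser and Pearl, 2006; Huang and Valtorta, 2006].

The causal graph of a time series is infinite. Without hidden confounding this causes no difficulty: Assaad et al. [2024] give adjustment sets that reach back only one maximal lag before the intervention, and they do so from abstractions of the graph. With hidden confounding, Blondel et al. [2016] adapted the ID algorithm to dynamic networks, and Gerhardus et al. [2023] reduced separation queries to finite graphs. The closest work is that of Jahn et al. [2025]. They proved that it suffices to look $L\,2^{N}(N+1)^{2N+2}$ steps into the past. They also proved that if an effect is non identifiable at some gap between intervention and response, it is already so at a gap of at most the same size. Their only growing lower bound is about $w/3$ and concerns the gap. They raised the problem of improving the exponential dependence on $w$ and $L$.

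Our main contribution is to settle this problem, as summarized below, and to prove that the decision problem is PSPACE-complete.

| | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Past | none | $2^{O(N\log N)}$ | $2^{(1+o(1))N}$ as $w\to\infty$ |
| Gap | $\Omega(w)$ | $2^{O(N\log N)}$ | $2^{\Theta(\sqrt{N\log N})}$ for $w\ge14$ |

Our upper bound on the past resembles an argument of Assaad et al. [2024]. They treat separately the part of the graph that precedes the intervention, and they avoid enumerating a family of candidate graphs by reasoning on its densest member. We reason similarly on the candidate pasts of a hedge. For each boundary there is a densest past, and it can only grow with the window. Counting how often it can improve gives the sharp exponent.

Section 2 fixes the notation and Section 3 states the problem. Section 4 treats the gap, and Section 5 treats the past and the complexity. Section 6 discusses practical consequences and Section 7 concludes. All proofs are in the Supplementary Material.

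## 2 Preliminaries

**Graph notions.** An acyclic directed mixed graph (ADMG) has directed edges, which form no cycle, and bidirected edges, which stand for hidden confounders. Every vertex is an ancestor of itself. Two vertices are *joined in* a set $\mathcal U$ if a path of bidirected edges with all its vertices in $\mathcal U$ links them. A set is *connected* if any two of its vertices are joined in it. The *districts* of $\mathcal U$ are its maximal connected subsets.

**Causal graphs in time series.** Let $\mathcal V$ be a set of $w$ time series. We write $V_s$ for the series $V$ at time $s$, and $\sigma$ for the shift $V_s\mapsto V_{s+1}$.

**Definition 1** (Full-time causal graph, FTCG). An FTCG of width $w$ and maximal lag $L\ge1$ is an ADMG on $\{V_s: V\in\mathcal V,\ s\in\mathbb Z\}$ in which no directed edge goes back in time and the times of adjacent vertices differ by at most $L$.

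**Assumption 1** (Consistency throughout time). The edges of the FTCG are invariant under $\sigma$.

As in Jahn et al. [2025], the process starts at time $0$, and only the graph is assumed invariant, not the mechanisms. Negative times are kept because they simplify the proofs. The *summary causal graph* (SCG) is the mixed graph on $\mathcal V$ obtained by erasing all time indices.

We write $\mathcal U_{<s}$, $\mathcal U_{\ge s}$ and $\mathcal U[a,b]$ for the vertices of $\mathcal U$ at the indicated times. The *slab* $\mathcal B_s$ consists of the $N=wL$ vertices at times $s,\dots,s+L-1$. A set $\mathcal P$ is *$p$-periodic* if $\sigma^p\mathcal P=\mathcal P$.

Let $\lambda=\lambda(N)$ be the largest order of a permutation of $N$ elements. Then $\ln\lambda\sim\sqrt{N\ln N}$ [Landau, 1903]. We use one classical fact on Boolean matrices [Rosenblatt, 1957; Schwarz, 1970]. An $N\times N$ Boolean matrix $M$ satisfies $M^{k+p}=M^k$ for all $k\ge(N-1)^2+1$, where $p$ is the least common multiple of the periods of the nontrivial strongly connected components of its digraph. These periods sum to at most $N$, so $p\le\lambda$.

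## 3 Problem setup

A *query* $(\mathcal X,\mathcal Y)$ is a pair of disjoint, finite, nonempty sets of vertices at times $\ge0$. It is *identifiable* if the total effect $P(\mathbf y\mid do(\mathbf x))$ is identifiable, in the usual nonparametric sense, in a finite segment of the FTCG that starts at time $0$ and contains the query.

Throughout, $\mathcal A$ is the set of ancestors of $\mathcal Y$, and $\mathcal D$ is the set of ancestors of $\mathcal Y$ after $\mathcal X$ has been deleted from the graph.

**Definition 2** (Hedge). A hedge for $(\mathcal X,\mathcal Y)$ is a pair $(\mathcal F,\mathcal F')$ of finite connected sets such that $\mathcal F'\subseteq\mathcal F\cap\mathcal D$, $\mathcal F\cap\mathcal X\neq\emptyset$, and every vertex of $\mathcal F$ has a directed path to $\mathcal F'$ inside $\mathcal F$.

In a finite ADMG, a total effect is identifiable if and only if it has no hedge [Shpitser and Pearl, 2006; Huang and Valtorta, 2006; see Shpitser, 2023, for the corrected formulation]. Definition 2 is the vertex-set form of the usual one. The usual forests are recovered by keeping one outgoing edge per vertex, along shortest paths to the sinks of $\mathcal F'$, taken inside $\mathcal F'$ for the vertices of $\mathcal F'$.

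Every hedge lies in $\mathcal A$, so the end of the segment is irrelevant. Thus **a query is identifiable if and only if it has no hedge at times $\ge0$.**

**Definition 3** (Windows). Let $t_{\min}$ and $t_{\max}$ denote the first and last time of a set. The *gap* of a query is $t_{\min}(\mathcal Y)-t_{\max}(\mathcal X)$. Over all FTCGs of width at most $w$ and maximal lag $L$:

- $\tau_{\rm past}(w,L)$ is the least $\tau$ such that every non identifiable query has a hedge at times $\ge\max(0,\,t_{\min}(\mathcal X\cup\mathcal Y)-\tau)$;
- $\tau_{\rm gap}(w,L)$ is the least $\tau$ such that, for every non identifiable query with gap larger than $\tau$, some query $(\mathcal X,\sigma^{-\Delta}\mathcal Y)$ with gap in $[0,\tau]$ is non identifiable.

**Problem 1.** Determine the growth of $\tau_{\rm past}$ and $\tau_{\rm gap}$, and the complexity of deciding identifiability from the finite description of an FTCG.

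**Remarks**

1. Jahn et al. [2025] measure the past from $t_{\min}(\mathcal X)$. This agrees with Definition 3 when no response precedes the first intervention, which is the case in all our lower bounds.
2. Our setting differs from that of Assaad et al. [2024]. There the lags are unknown and there is no hidden confounding. Here the FTCG is known, and the difficulty comes from confounding over unbounded time.

## 4 Identifiability across long gaps

The gaps that must be examined are subexponential in $N$, but not polynomial.

**Theorem 1** (Gap window). *Under Assumption 1, $\tau_{\rm gap}(w,L)\le10N^2\lambda^2$. For $w\ge14$ and $N$ large enough,*
$$\ln\tau_{\rm gap}(w,L)=\Theta\big(\sqrt{N\ln N}\big),$$
*with absolute constants. The lower bound is attained by singleton queries.*

We prove the theorem through Lemmas 1 and 2. They rest on three properties, which also serve in Section 5. The first says that sets of ancestors soon become periodic.

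**Property 1.** *Suppose that each vertex at a time $<b$ belongs to $\mathcal U$ if and only if it has a child in $\mathcal U$. Then, for some $p\le\lambda$, the set $\mathcal U$ agrees with a $p$-periodic set at all times $<b-N^2$.*

An *excursion before $s$* is a bidirected path whose ends are at times $\ge s$ and whose interior is nonempty and at times $<s$. Its ends lie in $\mathcal B_s$. Excursions after $s$ are defined symmetrically.

**Property 2.** *Let $\mathcal P$ be $p$-periodic and let $\kappa=Np$. Call a district of $\mathcal P$ long if it has two vertices whose times differ by at least $\kappa$.*

1. *The ends of an excursion before $s$ in $\mathcal P$ are joined in $\mathcal P[s-\kappa,s+L-1]$.*
2. *Two vertices of $\mathcal P[a,b]$ that are joined in $\mathcal P$ are joined in $\mathcal P[a-\kappa,b+\kappa]$.*
3. *There is a multiple $\rho\le p\lambda$ of $p$ such that every long district is $\rho$-periodic.*

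The next notion describes the part of a hedge that lies outside $\mathcal F'$.

**Definition 4** (Attached set). A set $\mathcal W$ disjoint from $\mathcal T$ is *attached to* $\mathcal T$ if every vertex of $\mathcal W$ starts both a directed path and a bidirected path to $\mathcal T$, each with all vertices but the last in $\mathcal W$.

**Property 3.**

1. *A union of sets attached to $\mathcal T$ is attached to $\mathcal T$.*
2. *If $(\mathcal F,\mathcal F')$ is a hedge and $\mathcal F'\subseteq\mathcal S\subseteq\mathcal D$, then $\mathcal F\setminus\mathcal S$ meets $\mathcal X$ and is attached to $\mathcal S$.*
3. *If a finite set $\mathcal W$ meets $\mathcal X$ and is attached to a subset of a finite connected set $\mathcal F'\subseteq\mathcal D$, then $(\mathcal W\cup\mathcal F',\mathcal F')$ is a hedge.*

Closure under union also underlies the hedge hull of Akbari et al. [2022].

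After the last intervention, $\mathcal D$ coincides with $\mathcal A$. We show that, as a consequence, the attached part of a hedge cannot extend far beyond $\mathcal X$. Only a district then has to be shortened.

**Lemma 1.** *If $(\mathcal X,\mathcal Y)$ is non identifiable and its gap is at least $N^2+3N\lambda+3L+2\lambda^2+1$, then $(\mathcal X,\sigma^{-\rho}\mathcal Y)$ is non identifiable for some $1\le\rho\le\lambda^2$.*

The lower bound uses cycles of distinct prime lengths, a standard device for unary automata [Chrobak, 1986].

**Lemma 2.** *Let $p_1,\dots,p_k$ be the first $k$ primes, $\ell=1+\sum_ip_i$ and $\mu=\prod_ip_i$. For every $L$, there is an FTCG of maximal lag $L$ and width at most $13+12(\ell+2)/L$ in which $P(y_t\mid do(x_0))$ is non identifiable exactly when $t$ is a positive multiple of $\mu\ell$.*

## 5 Identifiability from a bounded past

This section contains our main result. We first determine how far back a hedge may have to reach, and then derive the complexity of identifiability.

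### 5.1 Main result: the length of the past window

**Theorem 2** (Past window). *Under Assumption 1:*

1. *$\tau_{\rm past}(w,L)\le4N\lambda^2\,2^N=2^{N+O(\sqrt{N\log N})}$;*
2. *$\log_2\tau_{\rm past}(w,L)\ge L(w-18)/4-1$ for all $w\ge19$;*
3. *$\log_2\tau_{\rm past}(w,L)\ge N\big(1-O(\log\log w/\log w)\big)$, uniformly in $L$.*

*Hence $\tau_{\rm past}=2^{\Theta(N)}$ for $w\ge19$ and $N$ large, and $\tau_{\rm past}=2^{(1+o(1))N}$ as $w\to\infty$. The lower bounds are attained by effects $P(y_t\mid do(x_t))$.*

We prove the theorem through Lemmas 3–5.

Jahn et al. [2025] shorten a hedge by finding two times at which it induces the same partitions and splicing them together. The number of partitions is the source of their exponent $N\log N$. We also cut the hedge at a slab, but we replace everything before the cut by the densest candidate past, which exists by Property 3. For a boundary $\mathcal Z$, the partition induced by the densest past can only become coarser as the window grows, so it changes at most $|\mathcal Z|$ times. Summing over all boundaries gives $N2^{N-1}$ changes.

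**Lemma 3.** *A query that has a hedge has one at times*
$$\ge t_{\min}(\mathcal X\cup\mathcal Y)-\big(N2^{N-1}\lambda^2+N^2+2N\lambda+3L\big).$$

For the lower bounds we show that hedges can compute. A vertex of an attached set needs a child in the hedge, which expresses a disjunction. It also needs a bidirected neighbour in the hedge, and the two requirements together express a conjunction.

**Definition 5** (Delay circuit). A delay circuit is a finite family of Boolean signals $g(s)$, $s\in\mathbb Z$, all false for $s<0$. The start signal $x$ is true exactly at step $0$. Every other signal is one of the following:

- an OR gate, $g(s)=\bigvee_{(h,e)\in I_g}h(s-e)$, with delays $0\le e\le L$;
- an AND gate, $g(s)=h(s)\wedge h'(s)$, where $h'$ is an OR gate.

The dependencies of delay $0$ are acyclic. One OR gate $o$ is the output. The *firing step* is the first step at which $o$ is true, or $\infty$ if there is none.

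**Lemma 4.** *From a delay circuit with $m$ gates one can build in polynomial time an FTCG of width $m+4$ and maximal lag $L$ with the following property. For all $t,r\ge0$, the query $(\{X_t\},\{Y_t\})$ has a hedge at times $\ge t-r$ if and only if the firing step is at most $r$.*

It remains to build small circuits that fire late. We use a finite controller acting on a circular tape, with symbols coded so that no negation is needed. This architecture is due to Enciso and Just [2007] and Just and Enciso [2008], who used it to obtain long orbits in monotone Boolean networks.

A *queue machine* has a finite set of states $Q$, including an initial state $q_0$ and a halting state, a finite alphabet $\Gamma$, and an initial word $a_0\cdots a_{n-1}$. Until it halts, it follows a fixed rule $(q_{s+1},a_{s+n})=\delta(q_s,a_s)$.

**Lemma 5.** *Let $k\ge2$ and $\binom{k}{\lfloor k/2\rfloor}\ge|\Gamma|$. For every $L$, there is a delay circuit whose firing step is the halting step of the queue machine and whose number of gates is*
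$$(|Q|-1)\,|\Gamma|\,\lfloor k/2\rfloor+|Q|+2k+(k+1)(\lceil n/L\rceil-1).$$

**Example 5.1.** A binary counter is a queue machine with three states and three symbols (see the proof of Theorem 2). With $k=3$ and $n=L$, Lemmas 4 and 5 give an FTCG on $19$ series in which $P(y_t\mid do(x_t))$ is identifiable exactly when $t<L\,2^{L-1}$.

### 5.2 Complexity

Theorem 2 shows that running the ID algorithm on a window can take exponential time. The next result applies to every algorithm. Such a jump from a finite problem to its periodic version is known in combinatorial optimization [Orlin, 1981].

**Theorem 3** (Complexity). *Given an FTCG as a list of lagged edges, consider the following problems.*

- *(a) Is a given query, with times written in binary, identifiable?*
- *(b) Given two series $X$ and $Y$, is $P(y_t\mid do(x_t))$ identifiable for all $t\ge0$?*

*With lags written in unary, both problems are PSPACE-complete. They remain so for singleton queries when $L=1$, and also when the FTCG is required to have one particular fixed SCG. With lags written in binary, (b) is EXPSPACE-complete.*

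## 6 Discussion on practical consequences

**Truncating the past.** Running the ID algorithm on a few multiples of the maximal lag can wrongly report that an effect is identifiable. Take Example 5.1 with hourly data and lags of at most one day. Every hedge then reaches back at least $2^{23}$ days, about 23,000 years. The example is artificial, but it shows that a short window needs a justification beyond the values of $w$ and $L$.

**Screening all gaps.** For ten series with $L=1$ we have $\lambda=30$. The bound of Jahn et al. [2025] exceeds $10^{25}$. Lemma 1 reduces the gaps to be examined to those below $2804$, and Lemma 3 reduces the past to fewer than $5\cdot10^6$ steps.

**Summary graphs.** By Theorem 3, the hardness can reside entirely in the lags. Unless P = PSPACE, bounding the size of the SCG does not make the problem tractable.

## 7 Conclusion

We determined how much of a confounded time series graph is needed to decide identifiability. The past window grows as $2^{(1+o(1))N}$, the gap window grows as $2^{\Theta(\sqrt{N\log N})}$, and the decision problem is PSPACE-complete. The constant in the second exponent remains open, as does the behaviour for the small widths not covered by our lower bounds. It would also be useful to study the model in which the mechanisms, and not only the graph, are invariant in time. Our results do not address that model.

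## A Supplementary Material

### A.1 Proofs of Section 4

**Proof of Property 1.** Let $u_s\in\{0,1\}^N$ be the indicator vector of $\mathcal U\cap\mathcal B_s$, indexed by position in the slab. Let $s\le b$. By the hypothesis and acyclicity, a vertex at time $s-1$ is in $\mathcal U$ if and only if it has a directed path to $\mathcal U\cap\mathcal B_s$ with all vertices but the last at time $s-1$. The other coordinates of $u_{s-1}$ are copied from $u_s$.

By Assumption 1, we therefore have $u_{s-1}=Mu_s$ for a Boolean matrix $M$ that does not depend on $s$. So $u_{b-k}=M^ku_b$, and this sequence has a period $p\le\lambda$ for $k\ge N^2$. ∎

**Proof of Property 2.** (1) Let $\Pi_k$ be the partition of $\mathcal P\cap\mathcal B_s$ induced by the districts of $\mathcal P[s-kp,s+L-1]$. It can only become coarser as $k$ grows, so $\Pi_k=\Pi_{k+1}$ for some $k<N$. By periodicity, the same equality holds at every cut $s'=s-jp$.

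Suppose that a path between the two given ends lies in $\mathcal P[s-(j+k+1)p,\,s+L-1]$, with $j\ge0$. The ends of each of its excursions before $s'=s-jp$ are joined in $\mathcal P[s'-(k+1)p,s'+L-1]$, and hence in $\mathcal P[s'-kp,s'+L-1]$. Replacing these excursions joins the given ends in $\mathcal P[s-(j+k)p,s+L-1]$. Downward induction on $j$ proves the claim.

(2) Apply (1) to the excursions before $a$. Then apply its time reversal to the excursions after $b$. The second step only adds vertices at times in $[b-L+1,b+\kappa]$, and $b-L+1\ge a-\kappa$.

(3) Let $\mathcal K$ be a district with a vertex at time $a$ and a vertex at a time $\ge a+Np$. It meets each of the $N+1$ slabs $\mathcal B_{a+jp}$, $0\le j\le N$. Two of them are met at the same position, so $\mathcal K$ contains some $v$ together with $\sigma^{ip}v$, where $i\ge1$.

Since $\sigma^p$ permutes the districts of $\mathcal P$, we get $\sigma^{ip}\mathcal K=\mathcal K$. Thus $\mathcal K$ is unbounded in both directions and meets $\mathcal B_0$. There are therefore at most $N$ long districts, and $\sigma^p$ permutes them with some order $q\le\lambda$. Take $\rho=pq$. ∎

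**Proof of Property 3.** Items 1 and 3 are immediate from Definitions 2 and 4. For item 2, each vertex of $\mathcal F\setminus\mathcal S$ has a directed and a bidirected path to $\mathcal F'$ inside $\mathcal F$. Stop each at its first vertex in $\mathcal S$. Finally, $\mathcal S\subseteq\mathcal D$ is disjoint from $\mathcal X$. ∎

**Proof of Lemma 1.** Let $a=t_{\max}(\mathcal X)$ and $b=t_{\min}(\mathcal Y)$. By Property 1, $\mathcal A$ agrees with a $p$-periodic set $\mathcal P$ at times $<b-N^2$. Take $\kappa\le N\lambda$ and $\rho\le\lambda^2$ from Property 2, and put
$$m=a+\kappa+1,\qquad c=m+L+\kappa+\rho.$$
The hypothesis on the gap gives $c+2L+\kappa+\rho\le b-N^2$.

Let $\mathcal D'$ be the analogue of $\mathcal D$ for $(\mathcal X,\sigma^{-\rho}\mathcal Y)$. At times $>a$ we have $\mathcal D=\mathcal A$ and $\mathcal D'=\sigma^{-\rho}\mathcal A$. Hence
$$\mathcal D=\mathcal D'=\mathcal P\quad\text{at times in }[a+1,\ b-N^2-\rho-1].\tag{1}$$
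A vertex at a time $\le a$ belongs to $\mathcal D$ if and only if it is outside $\mathcal X$ and has a child in $\mathcal D$. The same holds for $\mathcal D'$. The interval in (1) contains at least $L$ times, so backward induction gives $\mathcal D=\mathcal D'$ at all times $<b-N^2-\rho$.

Take a hedge $(\mathcal F,\mathcal F')$ at times $\ge0$. Let $\mathcal S$ be the district of $\mathcal D_{\ge0}$ containing $\mathcal F'$. By Property 3, $\mathcal W=\mathcal F\setminus\mathcal S$ meets $\mathcal X$ and is attached to $\mathcal S$.

*Step 1: $\mathcal W$ lies at times $<m$.* Suppose that $v\in\mathcal W$ is at a time $\ge m$. Its directed path shows that $\mathcal S$ has a vertex at a time $\ge m$.

Let $u\in\mathcal S$ be the end of its bidirected path. The vertex before $u$ is in $\mathcal A_{\ge0}$. It is not in $\mathcal D$, since it would then be in $\mathcal S$. It is therefore at a time $\le a$, and $u$ is at a time $\le a+L<m$.

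Follow this path backwards from $u$ to its first vertex $v'$ at a time $\ge m$. Then $v'\in\mathcal W\cap\mathcal B_m$. Likewise, follow a bidirected path in $\mathcal S$ from $u$ to a first vertex $u'$ at a time $\ge m$, so that $u'\in\mathcal S\cap\mathcal B_m$. The vertices $v'$ and $u'$ are joined in $\mathcal A_{<m+L}\subseteq\mathcal P$. By Property 2 they are joined in $\mathcal P[a+1,m+L-1+\kappa]$, which lies in $\mathcal D_{\ge0}$ by (1). So $v'\in\mathcal S$, a contradiction.

It follows that $\mathcal W$ is attached to $\mathcal T=\mathcal S_{<m+L}$, and $\mathcal T\subseteq\mathcal D'$.

*Step 2: any two vertices of $\mathcal T$ are joined in $\mathcal D'_{\ge0}$.* Take a bidirected path between them in $\mathcal S$. Its vertices at times $<c+L$ are in $\mathcal D'$, so it suffices to replace its excursions after $c+L-1$. Let $u,u'\in\mathcal B_c$ be the ends of one such excursion. Its image under $\sigma^{-\rho}$ lies in $\sigma^{-\rho}\mathcal A$ at times $>a$. This image therefore joins $\sigma^{-\rho}u$ to $\sigma^{-\rho}u'$ in $\mathcal D'_{\ge0}$.

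The vertex $u$ is joined in $\mathcal S$ to a vertex at a time $<m+L\le c-\kappa$. Follow such a path until its time first differs from that of $u$ by at least $\kappa$. This portion lies in $\mathcal A_{<c+2L+\kappa}\subseteq\mathcal P$, so the district of $u$ in $\mathcal P$ is long. By Property 2, $u$ is joined to $\sigma^{-\rho}u$ in $\mathcal P[c-\rho-\kappa,c+L-1+\kappa]$, which lies in $\mathcal D'_{\ge0}$ by (1). The same holds for $u'$. So $u$ and $u'$ are joined in $\mathcal D'_{\ge0}$.

Thus $\mathcal T$ lies in one district of the finite set $\mathcal D'_{\ge0}$. Property 3 gives a hedge for $(\mathcal X,\sigma^{-\rho}\mathcal Y)$ at times $\ge0$. ∎

**Proof of Lemma 2.** Split $I=\{1,\dots,\ell-1\}$ into consecutive intervals of lengths $p_1,\dots,p_k$, and let $J$ contain one point of each interval. Let $\pi$ permute each interval cyclically, going up through its odd positions and down through its even ones. Then $\pi(j)-j\in\{\pm1,\pm2\}$ for all $j\in I$.

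*Construction.* Start with twelve series: $R,U,C,K,M,Z,X,X'$ and $E^d$ for $d\in\{\pm1,\pm2\}$. For all $s$ and $d$, the directed edges are
$$R_s\to R_{s+1},\qquad C_s\to C_{s+\ell},\qquad K_s\to K_{s+\ell},\qquad E^d_s\to E^d_{s+\ell},$$
$$Z_s\to U_s\to E^d_s,\qquad Z_s\to C_s,\qquad X'_s\to X_s\to K_s.$$
The bidirected edges link $R_s$ to each of $R_{s+1},C_s,K_s,M_s,X'_s$, and in addition
$$M_s\leftrightarrow U_s\leftrightarrow E^d_s\leftrightarrow U_{s+\ell+d},\qquad Z_s\leftrightarrow Z_{s+1},\qquad X_s\leftrightarrow Z_{s+1},\qquad X'_s\leftrightarrow Z_{s+\ell-1}.$$

At most eleven of these edge families have a lag above $L$. Subdivide each of them into edges of the same kind and of lag at most $L$. This uses at most $(\ell+2)/L$ new *relay* series per family, placed at times between the two ends. A relay $V$ of a bidirected edge also gets the edges $V_s\to R_s$. Relays create no new directed or bidirected connection between original vertices.

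For $b\in\mathbb Z$, define
$$\mathcal Y^b=\{R_{b+\ell},K_b\}\cup\{E^{\pi(j)-j}_{b+j}:j\in I\}\cup\{C_{b+j}:j\in I\setminus J\}\cup\{M_{b+j}:\pi(j)\in J\}.$$
To obtain a singleton response, add series $T^0=Y,T^1,\dots,T^{\lfloor\ell/L\rfloor}$ with edges $T^{i+1}_s\to T^i_{s+L}$. Write each element of $\mathcal Y^0$ as $V_{\ell-iL-e}$ with $0\le e<L$, and add $V_{s-e}\to T^i_s$ for all $s$. The only ancestor of $Y_{b+\ell}$ in $T^i$ is at time $b+\ell-iL$. Outside these new series, $Y_{b+\ell}$ therefore has the same ancestors as $\mathcal Y^b$. The total width is at most $13+12(\ell+2)/L$.

*Ancestors.* Consider the query $(\{X_0\},\{Y_{b+\ell}\})$. Unless $b=n\ell$ with $n\ge0$, we have $X_0\notin\mathcal A$ and there is no hedge. So let $b=n\ell$ with $n\ge0$. Write times as $s=i\ell+j$ with $0\le j<\ell$.

| Series | Its vertex at time $s$ is in $\mathcal A$ exactly when |
|---|---|
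| $R$ and relays of bidirected edges | $s\le b+\ell$ |
| $X,X',K$ | $i\le n$ and $j=0$ |
| $U,Z$ | $i\le n$ and $j\in I$ |
| $C$ | $i\le n$ and $j\in I\setminus J$ |
| $E^d$ | $i\le n$, $j\in I$ and $\pi(j)-j=d$ |
| $M$ | $i=n$, $j\in I$ and $\pi(j)\in J$ |

Moreover, $\mathcal D=\mathcal A\setminus\{X_0,X'_0\}$.

For $j\in I$, the series $E^d$ join the vertices $U_{i\ell+\pi^i(j)}$, $i\le n$, into a strand. Inside $\mathcal A$, this strand with its $E$-vertices and relays can be left by a bidirected edge only through $M_{n\ell+\pi^n(j)}$. Thus, if $\pi^{n+1}(j)\in J$, then $U_j$ is joined to $R_0$ in $\mathcal D_{\ge0}$. Otherwise the strand is a whole district of $\mathcal A$. The first case holds for all $j\in J$ exactly when $\mu$ divides $n+1$.

*If $\mu$ divides $n+1$, there is a hedge at times $\ge0$.* The district $\mathcal S$ of $R_0$ in $\mathcal D_{\ge0}$ contains $R_0,\dots,R_{b+\ell}$ and $K_0$. It also contains $C_j$ for $j\in I\setminus J$ and $U_j$ for $j\in J$. Let $\mathcal W$ be the vertex set, relays included, of the path
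$$X_0\leftrightarrow Z_1\leftrightarrow\cdots\leftrightarrow Z_{\ell-1}\leftrightarrow X'_0.$$
We have $X'_0\leftrightarrow R_0$ and $X'_0\to X_0$, and every other vertex of $\mathcal W$ has a child in $\mathcal S$. So $(\mathcal W\cup\mathcal S,\mathcal S)$ is a hedge.

*If there is a hedge $(\mathcal F,\mathcal F')$, then $\mu$ divides $n+1$.* The set $\mathcal F$ contains $X_0$ and its only child $K_0$. By the table, every bidirected path from $X_0$ to $K_0$ in $\mathcal A$ begins with the path displayed above. So $Z_1,\dots,Z_{\ell-1}\in\mathcal F$.

The district of these vertices in $\mathcal D$ consists only of them and of relays of bidirected edges. It contains no descendant of $X_0$, whereas $\mathcal F'$ does. Hence no $Z_j$, $j\in I$, is in $\mathcal F'$, and each has a child in $\mathcal F$. For $j\in J$ this child is $U_j$, because $C_j\notin\mathcal A$. Then $U_j$ is joined to $X_0$ in $\mathcal A$ for all $j\in J$, so $\mu$ divides $n+1$.

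The response is at time $t=(n+1)\ell$, which completes the proof. ∎

**Proof of Theorem 1.** The threshold in Lemma 1 exceeds $\lambda^2$ and is at most $10N^2\lambda^2$. Repeated application of the lemma gives the upper bound, whose logarithm is $O(\sqrt{N\ln N})$.

For $w\ge14$ we have $L(w-13)/12\ge N/168$. In Lemma 2, take the largest $k$ such that $\ell+2\le L(w-13)/12$. The width is then at most $w$. Chebyshev's estimates give $\ell=\Theta(k^2\ln k)=\Theta(N)$ and $\ln\mu=\Theta(k\ln k)=\Theta(\sqrt{N\ln N})$. Lemma 2 gives $\tau_{\rm gap}\ge\mu\ell$. ∎

### A.2 Proofs of Section 5

**Proof of Lemma 3.** We work over all integer times. Let $t_0=t_{\min}(\mathcal X\cup\mathcal Y)$ and $s_0=t_0-N^2$. By Property 1, $\mathcal D$ agrees with a $p$-periodic set $\mathcal P$ at times $<s_0$. Take $\kappa\le N\lambda$ and $\rho\le\lambda^2$ from Property 2. Let $(\mathcal F,\mathcal F')$ be a hedge, and let $\mathcal S$ be the district of $\mathcal D$ containing $\mathcal F'$. It may be infinite.

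*Step 1: $\mathcal S$ agrees with a $\rho$-periodic set at times $<s_1=s_0-L-\kappa$.* The set $\mathcal S$ contains a descendant of $\mathcal X$, which is at a time $\ge t_0$. Let $v\in\mathcal S_{<s_1}$, and take a bidirected path in $\mathcal S$ from $v$ to this descendant. Its portion before the first vertex at a time $\ge s_0$ lies in $\mathcal P$ and ends at a time $\ge s_0-L$. So the district $\mathcal K$ of $v$ in $\mathcal P$ is long.

By Property 2, every vertex of $\mathcal K_{<s_1}$ is joined to $v$ in $\mathcal P_{<s_1+\kappa}\subseteq\mathcal D$, and so belongs to $\mathcal S$. Thus, at times $<s_1$, the set $\mathcal S$ agrees with a union of long districts of $\mathcal P$. This union is $\rho$-periodic.

*Step 2: densest pasts.* Let $s=s_1-L$. For $\mathcal Z\subseteq\mathcal B_s\setminus\mathcal S$ and $k\ge0$, let $\mathcal W_k(\mathcal Z)$ be the largest set of vertices at times in $[s-k\rho,s-1]$ that is attached to $\mathcal Z\cup\mathcal S$. It exists by Property 3, and it can only grow with $k$.

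Form the bidirected graph induced on $\mathcal W_k(\mathcal Z)\cup\mathcal Z$. Add a vertex $*$, adjacent to the vertices of $\mathcal W_k(\mathcal Z)$ that have a bidirected neighbour in $\mathcal S$. Let $\Pi_k(\mathcal Z)$ be the partition of $\mathcal Z\cup\{*\}$ induced by the components of this graph.

This partition can only become coarser as $k$ grows, so it changes at most $|\mathcal Z|$ times. Since $\sum_{\mathcal Z}|\mathcal Z|\le N2^{N-1}$, there is $k\le N2^{N-1}$ such that
$$\Pi_k(\mathcal Z)=\Pi_{k+1}(\mathcal Z)\quad\text{for all }\mathcal Z.\tag{2}$$
These objects depend on $\mathcal S$ only through $\mathcal S_{<s_1}$. By Step 1 and Assumption 1, equation (2) holds with the same $k$ when the cut $s$ is replaced by $s-j\rho$, for any $j\ge0$.

*Step 3: replacing the past.* Let $\mathcal W$ be a finite set that meets $\mathcal X$ and is attached to $\mathcal S$. Suppose that it lies at times $\ge s-(j+k+1)\rho$, with $j\ge0$. Work at the cut $s'=s-j\rho$, and let $\mathcal Z=\mathcal W\cap\mathcal B_{s'}$.

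A path in $\mathcal W\cup\mathcal S$ that leaves $\mathcal W_{<s'}$ enters $\mathcal Z\cup\mathcal S$. So $\mathcal W_{<s'}$ is attached to $\mathcal Z\cup\mathcal S$, and therefore $\mathcal W_{<s'}\subseteq\mathcal W_{k+1}(\mathcal Z)$. We claim that
$$\mathcal W'=\mathcal W_{\ge s'}\cup\mathcal W_k(\mathcal Z)$$
is attached to $\mathcal S$.

- The directed path of a vertex of $\mathcal W_{\ge s'}$ is unchanged, since it never goes back in time.
- In the bidirected path of such a vertex, each maximal run inside $\mathcal W_{<s'}$ is preceded by a vertex of $\mathcal Z$ and followed by a vertex of $\mathcal Z\cup\mathcal S$. Identify $\mathcal S$ with $*$. These two vertices are in one block of $\Pi_{k+1}(\mathcal Z)$, and hence of $\Pi_k(\mathcal Z)$ by (2). Rerouting every run gives a walk to $*$ through $\mathcal W'$, which we stop at its first visit to $*$.
- Each vertex of $\mathcal W_k(\mathcal Z)$ has both kinds of path to $\mathcal Z\cup\mathcal S$. A path that ends in $\mathcal Z$ can be continued by the previous two items.

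The set $\mathcal W'$ is finite, still meets $\mathcal X$, and lies at times $\ge s-(j+k)\rho$. Start from $\mathcal F\setminus\mathcal S$ and use downward induction on $j$. We obtain a finite set $\mathcal W$ that meets $\mathcal X$, is attached to $\mathcal S$, and lies at times $\ge a=s-k\rho$.

*Step 4: completing the hedge.* The set $\mathcal W$ is attached to a finite set $\mathcal T\subseteq\mathcal S_{\ge a-L}$. Connect $\mathcal T$ by finitely many bidirected paths in $\mathcal S$. Their excursions before $a-L$ lie in $\mathcal D_{<a}=\mathcal P_{<a}$. By Property 2 they can be replaced by paths in $\mathcal P[a-L-\kappa,a-1]\subseteq\mathcal D$. Property 3 now gives a hedge at times
$$\ge a-L-\kappa=t_0-(k\rho+N^2+2\kappa+3L).\qquad∎$$

**Proof of Lemma 4.** Take one series for each gate and four more series $X,Y,R,R'$. The series $X$ represents the start signal. For all $s$, include the following edges:

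- $X_s\to Y_s$, $X_s\leftrightarrow R_s$ and $Y_s\leftrightarrow R'_s$;
- $V_s\to V_{s+1}$, $V_s\leftrightarrow V_{s+1}$ and $V_s\to X_s$, for $V\in\{R,R'\}$;
- for an OR gate $g$, the edge $g_s\leftrightarrow R_s$ and the edges $g_s\to h_{s+e}$ for $(h,e)\in I_g$;
- for an AND gate $g=h\wedge h'$, the edges $g_s\to h_s$ and $g_s\leftrightarrow h'_s$;
- $o_s\leftrightarrow R'_s$.

The graph is acyclic because the dependencies of delay $0$ are. Step $s$ of the circuit corresponds to time $t-s$. The only parent of $Y_t$ is $X_t$, so $\mathcal D=\{Y_t\}$.

Let $(\mathcal F,\{Y_t\})$ be a hedge at times $\ge t-r$. It consists of ancestors of $Y_t$. It therefore has no vertex after time $t$, and no vertex of the series $X$ other than $X_t$. We show that $g_{t-s}\in\mathcal F$ implies that $g(s)$ is true. The induction is on $s$ and, within a step, along the dependencies of delay $0$.

- For the start signal, this was just observed.
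- A vertex of an OR gate has a child in $\mathcal F$, so one of its inputs is true.
- A vertex of an AND gate has exactly one child, $h_{t-s}$. It has exactly one bidirected neighbour, $h'_{t-s}$, because second inputs are always OR gates. Both must be in $\mathcal F$, so both inputs are true.

Now $\mathcal F$ joins $X_t$ to $Y_t$. The only bidirected edges between the series $Y,R'$ and the other series are the edges $o_s\leftrightarrow R'_s$. So $o_{t-s}\in\mathcal F$ for some $s\le r$, and the firing step is at most $r$.

Conversely, let the firing step be $s^*\le r$. Let $\mathcal F$ consist of $X_t$, $Y_t$, the vertices of $R$ and $R'$ at times in $[t-s^*,t]$, and all gate vertices $g_{t-s}$ with $s\le s^*$ and $g(s)$ true. Every vertex of $\mathcal F$ other than $Y_t$ has a child in $\mathcal F$, and hence a directed path to $Y_t$ in $\mathcal F$.

For connectivity, $X_t$ and the true OR gates are bidirected neighbours of $R$. Each true AND gate is a neighbour of a true OR gate. The vertex $o_{t-s^*}$ links $R$ to $R'$, and $Y_t$ is a neighbour of $R'_t$. So $(\mathcal F,\{Y_t\})$ is a hedge. ∎

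**Proof of Lemma 5.** Give each $a\in\Gamma$ a distinct code $c(a)\subseteq\{1,\dots,k\}$ of size $\lfloor k/2\rfloor$. Then $c(a)\subseteq c(a')$ only if $a=a'$. Write $\delta=(\delta_1,\delta_2)$. Define the following signals, where $\mathrm{pair}_{q,a}$ exists only for non-halting $q$:
$$\mathrm{in}_i(s)=\mathrm{out}_i(s-n)\ \vee\bigvee_{0\le j<n,\ i\in c(a_j)}x(s-j),$$
$$\mathrm{pair}_{q,a}(s)=\mathrm{state}_q(s)\wedge\bigwedge_{i\in c(a)}\mathrm{in}_i(s),$$
$$\mathrm{out}_i(s)=\bigvee_{(q,a):\ i\in c(\delta_2(q,a))}\mathrm{pair}_{q,a}(s),\qquad
\mathrm{state}_{q'}(s)=\bigvee_{(q,a):\ \delta_1(q,a)=q'}\mathrm{pair}_{q,a}(s-1).$$
The gate $\mathrm{state}_{q_0}$ has the extra input $x(s)$. The output is the gate of the halting state.

We check by induction, up to and including the halting step, that $\mathrm{state}_q(s)$ is true exactly for $q=q_s$ and that $\mathrm{in}_i(s)$ is true exactly for $i\in c(a_s)$. If this holds at a non-halting step $s$, then the only true pair at step $s$ is $(q_s,a_s)$. The out signals at step $s$ then code $a_{s+n}$, and the state signals at step $s+1$ code $q_{s+1}$. The signals $\mathrm{in}_i(s)$ are given by the terms in $x$ when $s<n$, and by $\mathrm{out}_i(s-n)$ when $s\ge n$. This completes the induction, so the firing step is the halting step.

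Each pair signal is a chain of $\lfloor k/2\rfloor$ AND gates whose second inputs are OR gates. The in, out and state signals are $2k+|Q|$ OR gates. Finally, for each of the $k+1$ signals $h\in\{x,\mathrm{out}_1,\dots,\mathrm{out}_k\}$, put $h^{(0)}=h$ and add the OR gates $h^{(j)}(s)=h^{(j-1)}(s-L)$ for $1\le j<\lceil n/L\rceil$. Any delay of $h$ by at most $n$ steps is then a delay of some $h^{(j)}$ by at most $L$ steps. ∎

**Proof of Theorem 2.** The quantity subtracted in Lemma 3 is at most $4N\lambda^22^N$. If the corresponding window starts at a time $\ge0$, Lemma 3 provides the required hedge. Otherwise the original hedge at times $\ge0$ does. This proves item 1.

For the lower bounds, let $k\ge3$, $\beta=\binom{k}{\lfloor k/2\rfloor}-1$ and $\Gamma=\{0,\dots,\beta-1,\#\}$. Consider the queue machine with initial word $0^{n-1}\#$, initial state *carry*, and the following rule.

| State | Reads | Writes | Next state |
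|---|---|---|---|
| carry | digit $a<\beta-1$ | $a+1$ | copy |
| carry | $\beta-1$ | $0$ | carry |
| carry | $\#$ | $\#$ | halt |
| copy | digit $a$ | $a$ | copy |
| copy | $\#$ | $\#$ | carry |

Each pass of $n$ steps increments a counter with $n-1$ digits in base $\beta$. The machine halts at the first overflow, which is at step $n\beta^{n-1}$. By Lemmas 4 and 5, there is an FTCG in which $P(y_t\mid do(x_t))$ is non identifiable for large $t$ and every hedge reaches back at least $n\beta^{n-1}$ steps. Its width is
$$c_k+(k+1)(\lceil n/L\rceil-1),\qquad c_k=2(\beta+1)\lfloor k/2\rfloor+2k+7.$$
For $w\ge c_k$, take $n=L\big(\lfloor(w-c_k)/(k+1)\rfloor+1\big)$. The width is then at most $w$, and
$$\log_2\tau_{\rm past}(w,L)\ge\Big(\frac{L(w-c_k+1)}{k+1}-1\Big)\log_2\beta.$$
For $k=3$ we have $\beta=2$ and $c_3=19$, which gives item 2. For $k=\lfloor\frac12\log_2w\rfloor$ we have $c_k=O(\sqrt w\log w)$ and $\log_2\beta=k-O(\log k)$, which gives item 3. ∎

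**Proof of Theorem 3.** *Membership.* For (a), guess a hedge one time slice at a time, from $t_{\max}(\mathcal X\cup\mathcal Y)$ down to $0$. Store the current time and the restrictions of $\mathcal D$, $\mathcal F$ and $\mathcal F'$ to the last $L+1$ slices scanned.

Each new slice of $\mathcal D$ is computed from the stored ones and from the query. On each slice, check that $\mathcal F'\subseteq\mathcal F\cap\mathcal D$ and that every vertex of $\mathcal F\setminus\mathcal F'$ has a child in $\mathcal F$. By acyclicity, these checks are equivalent to the condition on directed paths. One bit records whether $\mathcal F$ meets $\mathcal X$.

For connectivity, store for each of $\mathcal F$ and $\mathcal F'$ the partition of its stored vertices by the components of the part scanned so far. Also store the number of components that no longer have a stored vertex. Accept if all checks succeed and each set has exactly one component at the end.

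This uses space polynomial in $N$ and in the input length. By Savitch's theorem and closure under complement, (a) is in PSPACE when lags are unary.

By Theorem 2, Assumption 1 and the bound $\lambda\le2^N$, problem (b) is equivalent to (a) at the single time $t=4N\cdot8^N$, which has $O(N)$ bits. So (b) is in PSPACE for unary lags and in EXPSPACE for binary lags.

*PSPACE-hardness.* Fix a deterministic one-tape machine that decides a PSPACE-complete language in polynomial space. It starts on a left endmarker and stays put after halting. Write its configurations as words $\omega_0,\omega_1,\dots$ of a common polynomial length $n$, with the state recorded in the scanned cell and with at least one blank in $\omega_0$.

Let $a_0a_1\cdots=\omega_0\#\omega_1\#\cdots$ and $a_{-2}=a_{-1}=\#$. The next content of a cell depends only on that cell and its two neighbours. Hence $a_{s+n}=f(a_{s-2},a_{s-1},a_s)$ for all $s\ge0$, where $f$ is a fixed function with $f(\cdot,\#,\cdot)=\#$. This sequence is produced by a queue machine with initial word $\omega_0$ whose state holds the last two symbols read. Let it halt when it reads a symbol carrying the accepting state.

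Here $Q$, $\Gamma$ and $\delta$ do not depend on the input. If the queue machine halts, it does so within $t^*=|Q||\Gamma|^n$ steps. Apply Lemmas 4 and 5. The input is accepted if and only if $P(y_{t^*}\mid do(x_{t^*}))$ is non identifiable, and if and only if the answer to (b) is negative. With $L=1$ the FTCG has width $O(n)$, which proves hardness for maximal lag one.

With $L=n$ no delay gates $h^{(j)}$ are needed. The only edges of the SCG that could depend on the input are then the edges $\mathrm{in}_i\to X$. Take $k$ even, and give complementary codes to the blank and to the first symbol of $\omega_0$, which is the same for all inputs. All these edges are then always present, so the SCG is fixed.

*EXPSPACE-hardness.* Use the same construction with a machine for an EXPSPACE-complete language and with $L=n$. Now $\omega_0$ is a prefix of polynomial length $n_0$ followed by $2^r$ blanks, where $r$ is polynomial. Put $z_0=x$, and add the OR gates $z_{j+1}(s)=z_j(s)\vee z_j(s-2^j)$ for $j<r$. The exponentially many terms of $\mathrm{in}_i$ that come from these blanks can be replaced by the single term $z_r(s-n_0)$. With lags in binary, the FTCG then has polynomial size, and the input is accepted if and only if the answer to (b) is negative. ∎
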